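\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}

\title[Simplicity of twisted group $C^*$-algebras]{On simple twisted $C^*$-algebras of groups which are not $C^*$-simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
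\begin{abstract}
We determine when the reduced twisted group $C^*$-algebra $C_r^*(\Gamma,\sigma)$ is simple, for every countable group $\Gamma$ with a faithful extremely proximal action and every $2$-cocycle $\sigma$. It is shown that this algebra is either selfless or has a properly infinite quotient, and that the alternative is decided by the restriction of $\sigma$ to a single subgroup. As an application, we find a finitely generated simple group with $H^2(\Gamma,\T)\neq0$ for which $C_r^*(\Gamma,\sigma)$ is simple precisely when $\sigma$ is not a coboundary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

A discrete group $\Gamma$ and a $2$-cocycle $\sigma\in Z^2(\Gamma,\T)$ give rise to the reduced twisted group $C^*$-algebra $C_r^*(\Gamma,\sigma)$. The problem of deciding when this algebra is simple has a long history, for which we refer to B\'edos and Omland~\cite{BO}.

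Twisting can remove the ideals which come from an amenable normal subgroup, as the irrational rotation algebras show. At the other end, Bryder and Kennedy~\cite{BK} proved that all the reduced twisted algebras of a $C^*$-simple group are simple. Between these two situations lie the groups discovered by Le Boudec~\cite{LB}, which have trivial amenable radical and are nevertheless not $C^*$-simple (see also~\cite{IO,BIO}). For such a group, every $C_r^*(\Gamma,\sigma)$ has a unique trace~\cite{BK} and satisfies Kleppner's condition, so neither of these tells one cocycle from another. To the best of our knowledge, it was not known whether any of these algebras can be simple.

Our first result shows that this does happen. In fact, the untwisted algebra can be the only exception.

\begin{thmx}\label{thm:example}
There is a finitely generated non-amenable simple group $\Gamma$ with $H^2(\Gamma,\T)\ne0$ such that, for every $\sigma\in Z^2(\Gamma,\T)$, the algebra $C_r^*(\Gamma,\sigma)$ is simple if and only if $\sigma$ is not a coboundary.
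\end{thmx}

The group is one of Le Boudec's original examples, and a non-trivial cocycle is obtained from the double cover of an alternating group. We also give a circle of cocycles on one group for which exactly one of the algebras fails to be simple (see Example~\ref{ex:circle}).

\subsection{A dichotomy for extremely proximal actions}
Theorem~\ref{thm:example} rests on a solution of the simplicity problem for the following class of groups.

\begin{definition}\label{def:ep}
Let $X$ be a regular Hausdorff space with more than two points. An action $\Gamma\curvearrowright X$ by homeomorphisms is \textit{extremely proximal} if, for every closed set $C\subsetneq X$ and every non-empty open set $U\subseteq X$, there is $g\in\Gamma$ with $gC\subseteq U$.
\end{definition}

We do not require $X$ to be compact. A basic example is the action on the ends of a tree, when the action on the tree is minimal and preserves no vertex, end or pair of ends (see~\cite{LBMB,BIO}). For an open set $U\subseteq X$, we write $\Gamma_U$ for the subgroup of elements which fix $X\setminus U$ pointwise, and we put
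\[R_U=[\Gamma_U,\Gamma_U].\]

\begin{thmx}\label{thm:dichotomy}
Let $\Gamma$ be a countable group with a faithful extremely proximal action on $X$, and let $\sigma\in Z^2(\Gamma,\T)$. Fix a non-empty open set $U\subseteq X$ which is not dense.
\begin{enumerate}
\item Suppose that $R_U$ is non-trivial and amenable, and that $\sigma$ restricts to a coboundary on $R_U$. Then a non-zero quotient of $C_r^*(\Gamma,\sigma)$ contains two isometries with orthogonal ranges. In particular, $C_r^*(\Gamma,\sigma)$ is not simple and has infinite stable rank.
\item In all other cases, $C_r^*(\Gamma,\sigma)$ is selfless. In particular, it is simple, and it has a unique trace, stable rank one and strict comparison.
\end{enumerate}
\end{thmx}

B\'edos and Omland~\cite[Question~2.2]{BO} asked whether, for exact groups, simplicity of $C_r^*(\Gamma,\sigma)$ implies stable rank one and uniqueness of the trace. Theorem~\ref{thm:dichotomy} gives a positive answer for the groups under consideration, without assuming exactness. We do not treat arbitrary groups with trivial amenable radical.

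Several cases of Theorem~\ref{thm:dichotomy} were known. For $\sigma=1$, the criterion for simplicity is contained in~\cite{LB,LBMB,BIO}, and selflessness in the simple case was recently proved by Arimoto~\cite{Ari}. Topologically free actions were handled by Ozawa~\cite{Oza}, whose argument is insensitive to the cocycle. See~\cite{RTV,Vig} for other results on the selflessness of twisted algebras. The main new case is the one in which $R_U$ is amenable and simplicity is produced by the cocycle.

The part of the argument which concerns simplicity needs no proximality.

\begin{thmx}\label{thm:micro}
Let $\Gamma$ be a group of homeomorphisms of a non-empty Hausdorff space $X$, and let $\sigma\in Z^2(\Gamma,\T)$. Assume that, for every non-empty open set $U\subseteq X$, either $R_U$ is non-amenable or $\sigma$ does not restrict to a coboundary on $R_U$. Then $C_r^*(\Gamma,\sigma)$ is simple and has a unique trace.
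\end{thmx}

For $\sigma=1$, this is a theorem of Le Boudec and Matte Bon~\cite{LBMB}, proved by means of uniformly recurrent subgroups. Our proof is an averaging argument in the spirit of Powers~\cite{Pow}. The averaging takes place over unitary groups of matrix algebras in the bidual, and this is why it also works when the groups $R_U$ are amenable.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the facts we need about twisted algebras, rigid stabilizers and selflessness. In Section~\ref{sec:averaging}, we establish the averaging result, Proposition~\ref{prop:averaging}, and deduce Theorem~\ref{thm:micro}. The two halves of Theorem~\ref{thm:dichotomy} are proved in Section~\ref{sec:dichotomy}. In Section~\ref{sec:trees}, we construct cocycles on groups acting on trees and prove Theorem~\ref{thm:example}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and records some elementary lemmas.

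\subsection{Twisted group algebras}
All cocycles are normalized. Given $\sigma\in Z^2(\Gamma,\T)$, define unitaries on $\ell^2(\Gamma)$ by $u_g\delta_h=\sigma(g,h)\delta_{gh}$, so that $u_gu_h=\sigma(g,h)u_{gh}$. Throughout, $\A=C_r^*(\Gamma,\sigma)$ denotes the $C^*$-algebra they generate, and $\tau=\langle\,\cdot\,\delta_e,\delta_e\rangle$ is its canonical faithful trace.

For a subgroup $\Lambda\le\Gamma$, we put $\A_\Lambda=C^*(u_g:g\in\Lambda)$. This algebra is canonically isomorphic to $C_r^*(\Lambda,\sigma)$, and there is a conditional expectation $\mathbb{E}_\Lambda:\A\to\A_\Lambda$ (see~\cite[Section~3.1]{BO}). By a character of a $C^*$-algebra, we mean a non-zero $*$-homomorphism into $\mathbb{C}$. We write $\U_0(\mathcal{B})$ for the identity component of the unitary group $\U(\mathcal B)$ of a unital $C^*$-algebra $\mathcal{B}$.

\begin{lemma}\label{lem:character}
The algebra $\A_\Lambda$ has a character if and only if $\Lambda$ is amenable and $\sigma$ restricts to a coboundary on $\Lambda$. The collection of such subgroups is closed under conjugation, passing to subgroups, and directed unions.
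\end{lemma}
\begin{proof}
If $\chi$ is a character of $\A_\Lambda$, then $\sigma(g,h)=\chi(u_g)\chi(u_h)\overline{\chi(u_{gh})}$ on $\Lambda$. When $\sigma$ is a coboundary on $\Lambda$, we have $\A_\Lambda\cong C_r^*(\Lambda)$, and the latter has a character exactly when $\Lambda$ is amenable. This proves the first claim.

Closure under conjugation and subgroups is clear. Suppose that $\Lambda$ is the directed union of subgroups $\Lambda_i$, and that $\chi_i$ is a character of $\A_{\Lambda_i}$. Then any weak$^*$ cluster point of the states $\chi_i\circ\mathbb{E}_{\Lambda_i}$ is multiplicative on $\A_\Lambda$.
\end{proof}

\begin{lemma}\label{lem:commute}
Let $\Lambda_1,\Lambda_2\le\Gamma$ commute elementwise. Then $\A_{[\Lambda_1,\Lambda_1]}$ commutes with $\A_{\Lambda_2}$.
\end{lemma}
\begin{proof}
Fix $h\in\Lambda_2$. For $g\in\Lambda_1$, we have $u_gu_hu_g^*=\beta(g)u_h$ for some $\beta(g)\in\T$. Since $g\mapsto\Ad u_g$ is an action, $\beta$ is a homomorphism. Hence, it is trivial on $[\Lambda_1,\Lambda_1]$.
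\end{proof}

\subsection{Rigid stabilizers}\label{subsec:rigid}
Let $\Gamma$ act faithfully on a Hausdorff space $X$. For an open set $U$, we abbreviate $\D_U=\A_{R_U}$. Then $u_g\D_Uu_g^*=\D_{gU}$. If $U\cap V=\emptyset$, then $\Gamma_U$ and $\Gamma_V$ commute, and so $\D_U$ and $\D_V$ commute by Lemma~\ref{lem:commute}.

The action is called \textit{micro-supported} if $\Gamma_U\ne\{e\}$ for every non-empty open set $U$. In this case, $X$ has no isolated points. The next lemma is standard (cf.~\cite{Abe}).

\begin{lemma}\label{lem:orbits}
Assume that the action is micro-supported, and let $U$ be a non-empty open set. Then $R_U$ is non-abelian. Moreover, for every $N\ge1$, there are $s\in R_U$ and a non-empty open set $V\subseteq U$ such that $V,sV,\ldots,s^NV$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Take $e\ne a\in\Gamma_U$, a non-empty open set $V\subseteq U$ with $aV\cap V=\emptyset$, and $e\neq b\in\Gamma_V$. Then $[a,b]\ne e$. Hence, $R_U\ne\{e\}$ for every non-empty open $U$. Repeating the argument with $a\in R_U$ and $b\in R_V$ shows that $R_U$ is non-abelian.

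For the second claim, it suffices to find $s\in R_U$ and $x\in U$ such that $x,sx,\ldots,s^Nx$ are distinct. The case $N=1$ has just been settled. Suppose that $N\geq2$ and that $V,sV,\ldots,s^{N-1}V$ are pairwise disjoint. If $s^Nx\ne x$ for some $x\in V$, we are done. Otherwise, choose $b\in R_V$ and $x\in V$ with $bx\ne x$. Then $(sb)^jx=s^jbx$ for $1\le j\le N$. In particular, $(sb)^Nx=bx\ne x$, and so $sb$ and $x$ have the required property.
\end{proof}

Now assume that the action is also extremely proximal. Again, $X$ has no isolated points, since every non-empty open set contains a translate of a two-point set. If $U$ is open and not dense, and $V$ is open and non-empty, then $gU\subseteq V$ for some $g\in\Gamma$. Consequently,
\begin{equation}\label{eq:compress}
g\Gamma_Ug^{-1}\subseteq\Gamma_V\quad\text{and}\quad gR_Ug^{-1}\subseteq R_V.
\end{equation}
In particular, the action is micro-supported as soon as some $g\ne e$ fixes a non-empty open set pointwise. We also recall the following well-known fact (cf.~\cite{Gla}).

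\begin{lemma}\label{lem:normal}
If $\Gamma$ has a faithful extremely proximal action, then every non-trivial normal subgroup $N\triangleleft\Gamma$ is non-amenable.
\end{lemma}
\begin{proof}
Choose $g\in N$ and a non-empty open set $V$ with $gV\cap V=\emptyset$. Given a non-empty open set $W$, choose $h\in\Gamma$ with $h(X\setminus W)\subseteq V$. Since $gV\subseteq X\setminus V\subseteq hW$, the element $h^{-1}gh\in N$ maps $X\setminus W$ into $W$. Therefore, an $N$-invariant finitely additive probability measure on the subsets of $X$ would give mass at least $1/2$ to every non-empty open set. This is impossible, because $X$ contains three disjoint such sets.
\end{proof}

\subsection{Selflessness}
Selfless $C^*$-probability spaces were introduced by Robert~\cite{Rob}. He proved that a selfless tracial $C^*$-probability space is simple, and has a unique trace, stable rank one and strict comparison~\cite[Theorem~3.1]{Rob}. We only use this notion through the following criterion.

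\begin{theorem}[Ozawa, {\cite[Theorem~13]{Oza}}]\label{thm:ozawa}
Let $\mathcal{B}\subseteq\mathbb{B}(\mathcal{H})$ be a unital $C^*$-algebra with a faithful trace $\tau$. Suppose that, for some ultrafilter $\mathcal V$, there is an element $T$ of the norm ultrapower $\mathbb{B}(\mathcal{H})^{\mathcal V}$ such that $T+T^*\in\mathcal{B}^{\mathcal V}$ and $T^*aT=\tau(a)1$ for all $a\in\mathcal{B}$. Then $(\mathcal{B},\tau)$ is selfless.
\end{theorem}

\section{Averaging over rigid stabilizers}\label{sec:averaging}

In this section, $\Gamma$ acts faithfully on a Hausdorff space $X$. By Lemma~\ref{lem:character}, the hypothesis of Theorem~\ref{thm:micro} says that none of the algebras $\D_U$, with $U\neq\emptyset$, has a character. We show that this is enough to average each $u_g$, $g\ne e$, to zero. For later use, we keep track of where the averaging unitaries live.

\begin{prop}\label{prop:averaging}
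Assume that $\D_U$ has no character for every non-empty open set $U$. Let $E\subseteq\Gamma\setminus\{e\}$ be finite, and let $W\subseteq X$ be a possibly empty set which is fixed pointwise by every element of $E$. Let $\Lambda$ be the pointwise stabilizer of $W$. Then, for every $\epsilon>0$, there are $w_1,\ldots,w_m\in\U_0(\A_\Lambda)$ such that
\[\Big\|\frac1m\sum_{j=1}^mw_j^*u_gw_j\Big\|<\epsilon,\quad\forall g\in E.\]
\end{prop}
\begin{proof}
The hypothesis forces the action to be micro-supported, so $X$ has no isolated points. Fix $n$ with $2^{-n}<\epsilon$. For each $g\in E$, choose a non-empty open set $V_g$ with $gV_g\cap V_g=\emptyset$. Note that $V_g\cap W=\emptyset$. Next, choose non-empty open sets
\[U_{g,i}\subseteq V_g,\qquad g\in E,\ 1\le i\le n,\]
all of which are pairwise disjoint. The algebras $\D_{U_{g,i}}$ lie in $\A_\Lambda$ and commute with each other. Moreover, for each fixed $g$, the $2n$ sets $U_{g,i}$ and $gU_{g,i}$ are pairwise disjoint.

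We identify the bidual of a $C^*$-subalgebra of $\A$ with its weak$^*$ closure in $\A^{**}$. Since $\D_{U_{g,i}}$ has no character, its bidual has no abelian direct summand. By the type decomposition, it therefore contains a unital subalgebra $Q_{g,i}$ isomorphic to $M_2$, $M_3$ or $M_2\oplus M_3$.

Fix $g\in E$ and write $\alpha=\Ad u_g$. Since $\alpha(Q_{g,i})\subseteq\D_{gU_{g,i}}^{**}$, the $2n$ algebras $Q_{g,i}$ and $\alpha(Q_{g,i})$ commute pairwise. With respect to the Haar probability measure, we have
\[\int_{\U(M_k)}w^*\otimes w\,dw=\frac1k\sum_{p,q}e_{pq}\otimes e_{qp},\]
which is $1/k$ times a unitary. For $M_2\oplus M_3$, the terms which mix the two summands integrate to zero. Applying the $*$-homomorphism $a\otimes b\mapsto a\alpha(b)$, we obtain
\[\|z_i\|\le\frac12,\quad\text{where}\quad z_i=\int_{\U(Q_{g,i})}w^*\alpha(w)\,dw.\]
For $v_i\in\U(Q_{g,i})$, the commutation relations give
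\[(v_1\cdots v_n)^*u_g(v_1\cdots v_n)=\Big(\prod_{i=1}^nv_i^*\alpha(v_i)\Big)u_g.\]
Thus, the average of the left-hand side over $v_1,\ldots,v_n$ is $z_1\cdots z_nu_g$, which has norm at most $2^{-n}$.

Let $K\subseteq\U(\A_\Lambda^{**})$ be the product of all the commuting compact groups $\U(Q_{g,i})$, $g\in E$, $1\le i\le n$. As further averaging does not increase the norm, the elements $y_g=\int_Kw^*u_gw\,dw$ satisfy
\begin{equation}\label{eq:bidual}
\|y_g\|\le2^{-n}<\epsilon,\quad\forall g\in E.
\end{equation}

It remains to return from $\A^{**}$ to $\A$. Let $\mathcal{C}\subseteq\bigoplus_{g\in E}\A$ be the convex hull of the tuples $(w^*u_gw)_{g\in E}$ with $w\in\U_0(\A_\Lambda)$. By Kaplansky's density theorem, every unitary in $\A_\Lambda^{**}$ is a strong$^*$ limit of unitaries $e^{ih}$ with $h=h^*\in\A_\Lambda$. Hence, $(y_g)_{g\in E}$ belongs to the weak$^*$ closure of $\mathcal{C}$. If $\mathcal{C}$ were disjoint from the open ball of radius $\epsilon$, the Hahn--Banach theorem would give a functional of norm one whose real part is at least $\epsilon$ on $\mathcal{C}$, and hence at $(y_g)_{g\in E}$. This contradicts~\eqref{eq:bidual}. Approximating the convex coefficients by rational numbers finishes the proof.
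\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:micro}]
Apply Proposition~\ref{prop:averaging} with $W=\emptyset$. Since the $u_g$ span a dense subspace of $\A$, we see that
\[\tau(a)1\in\overline{\operatorname{conv}}\{w^*aw:w\in\U(\A)\},\quad\forall a\in\A.\]
Hence, $\tau$ is the only tracial state. If a closed ideal contains a non-zero positive element $a$, then it contains $\tau(a)1$, and $\tau(a)>0$ because $\tau$ is faithful.
\end{proof}

\section{Extremely proximal actions}\label{sec:dichotomy}

Throughout this section, $\Gamma$ is countable and acts faithfully and extremely proximally on $X$. We fix a non-empty open set $U$ which is not dense.

\subsection{A properly infinite quotient}
For an open set $V$, let $I_V$ be the closed ideal of $\D_V$ generated by the commutators $ab-ba$, where $a,b\in\D_V$. Every character of $\D_V$ vanishes on $I_V$. Furthermore, $u_gI_Vu_g^*=I_{gV}$, and $I_V\subseteq I_{V'}$ whenever $V\subseteq V'$.

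Let $J$ be the closed ideal of $\A$ generated by all the products $I_{V_1}I_{V_2}$, where $V_1$ and $V_2$ have disjoint closures. These products take the place of the elements $(1-\lambda(g))(1-\lambda(h))$ used by Haagerup and Olesen~\cite{HO} in the untwisted setting.

\begin{lemma}\label{lem:proper}
If $\D_U$ has a character, then $J\ne\A$.
\end{lemma}
\begin{proof}
Fix $x\in X$, and let $N_x$ be the directed union of the groups $R_V$ over all open sets $V$ with $x\notin\overline V$. By~\eqref{eq:compress}, each of these groups is conjugate to a subgroup of $R_U$. Lemma~\ref{lem:character} then provides a character $\chi$ of $\A_{N_x}$. Let $(\pi,\xi)$ be the GNS representation of the state $\chi\circ\mathbb{E}_{N_x}$.

Let $V_1,V_2$ have disjoint closures, let $y_i\in I_{V_i}$, and let $g\in\Gamma$. For some $i\in\{1,2\}$, the closure of $g^{-1}V_i$ misses $x$. The element $z=u_g^*y_iu_g$ then lies in $I_{g^{-1}V_i}\subseteq\ker\chi$, whence
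\[\|\pi(y_i)\pi(u_g)\xi\|^2=\chi(z^*z)=0.\]
Since $y_1$ and $y_2$ commute, we get $\pi(y_1y_2)\pi(u_g)\xi=0$. This holds for every $g$, so $J\subseteq\ker\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(1)]
By Lemmas~\ref{lem:character} and~\ref{lem:proper}, there is a $*$-homomorphism $\rho$ from $\A$ onto a simple unital $C^*$-algebra $\mathcal{B}\neq0$ with $\rho(J)=0$.

We claim that $\rho(I_U)\ne0$. Consider the normal subgroup
\[N=\{g\in\Gamma:\rho(u_g)\in\T1\}.\]
The restriction of $\rho$ to $\A_N$ is a character, so $N$ is amenable. Hence, $N$ is trivial by Lemma~\ref{lem:normal}. If $\rho(I_U)=0$, then $\rho(\D_U)$ is commutative, and thus $[R_U,R_U]\subseteq N=\{e\}$. But the action is micro-supported since $R_U\ne\{e\}$, and this contradicts Lemma~\ref{lem:orbits}.

Pick a positive $y\in I_U$ with $\rho(y)\ne0$. Since $\mathcal B$ is simple, there are $a_1,\ldots,a_m\in\mathcal{B}$ with $\sum_ja_j^*\rho(y)a_j=1$. Choose $2m$ non-empty open sets $V_{k,j}$, where $k=1,2$ and $1\le j\le m$, with pairwise disjoint closures. Choose $g_{k,j}\in\Gamma$ with $g_{k,j}U\subseteq V_{k,j}$, and put
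\[y_{k,j}=u_{g_{k,j}}y^{1/2}u_{g_{k,j}}^*\in I_{V_{k,j}},\qquad s_k=\sum_{j=1}^m\rho(y_{k,j}u_{g_{k,j}})a_j.\]
As $\rho(J)=0$, the positive elements $\rho(y_{k,j})$ are pairwise orthogonal. Therefore,
\[s_k^*s_l=\delta_{k,l}\sum_{j=1}^ma_j^*\rho(y)a_j=\delta_{k,l}1.\]
In particular, $\mathcal{B}$ has no tracial state, so $\rho$ is not injective and $\A$ is not simple. Finally, $\mathcal B$ has infinite stable rank, and stable rank does not increase under quotients~\cite{Rie}.
\end{proof}

\subsection{The selfless case}
We now assume that we are in case (2) of Theorem~\ref{thm:dichotomy}. Then one of the following holds.
\begin{enumerate}
\item[(a)] $R_U=\{e\}$. By Subsection~\ref{subsec:rigid}, no $g\ne e$ fixes a non-empty open set pointwise.
\item[(b)] $\D_U$ has no character. By~\eqref{eq:compress}, the same is true of $\D_V$ for every non-empty open set $V$, so Proposition~\ref{prop:averaging} applies.
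\end{enumerate}

Fix $x_0\in X$. For $Y\subseteq X$, let $P_Y$ be the projection of $\ell^2(\Gamma)$ onto the closed span of $\{\delta_t:tx_0\in Y\}$. Then $u_gP_Yu_g^*=P_{gY}$. In particular, $u_g$ commutes with $P_Y$ whenever $gY=Y$.

The next lemma turns the average in Proposition~\ref{prop:averaging} into conjugation by a single unitary, followed by a compression.

\begin{lemma}\label{lem:unitary}
For every finite set $E\subseteq\Gamma\setminus\{e\}$ and every $\epsilon>0$, there are a unitary $c\in\A$ and a non-empty open set $V$ such that
\[\|P_Vc^*u_gcP_V\|<2\epsilon,\quad\forall g\in E.\]
\end{lemma}
\begin{proof}
Shrinking an open set once for each element of $E$, we find a non-empty open set $W$ such that each $g\in E$ either fixes $W$ pointwise or satisfies $gW\cap W=\emptyset$. Let $E_0$ consist of the elements of the first kind. If $E_0=\emptyset$, take $c=1$ and $V=W$.

Otherwise, we are in case (b). Let $\Lambda$ be the pointwise stabilizer of $W$, and let $w_1,\ldots,w_m\in\U_0(\A_\Lambda)$ be given by Proposition~\ref{prop:averaging} for $E_0$ and $\epsilon$. Since $\U_0(\A_\Lambda)$ is path connected, there is a continuous loop $w:\T\to\U_0(\A_\Lambda)$ which takes the values $w_1,\ldots,w_m$ on $m$ disjoint arcs, each of Haar measure as close to $1/m$ as we wish. We may thus arrange that
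\[\Big\|\int_\T w(z)^*u_gw(z)\,dz\Big\|<\epsilon,\quad\forall g\in E_0.\]
By Fej\'er's theorem, there are $N\ge1$ and $a_{g,k}\in\A_\Lambda$ such that $a_{g,0}$ is the above integral and
\begin{equation}\label{eq:fejer}
\sup_{z\in\T}\Big\|w(z)^*u_gw(z)-\sum_{|k|\le N}a_{g,k}z^k\Big\|<\epsilon,\quad\forall g\in E_0.
\end{equation}

Using Lemma~\ref{lem:orbits}, choose $s\in R_W$ and a non-empty open set $V\subseteq W$ such that $V,sV,\ldots,s^NV$ are pairwise disjoint. The groups $\Gamma_W$ and $\Lambda$ commute, so $u_s$ commutes with $\A_\Lambda$ by Lemma~\ref{lem:commute}. Hence, there is a unital $*$-homomorphism $C(\T)\otimes\A_\Lambda\to\A$ which is the identity on $\A_\Lambda$ and sends the coordinate function $z$ to $u_s$. Let $c$ be the image of the loop $w$.

Let $g\in E_0$. By~\eqref{eq:fejer}, the element $c^*u_gc$ is within $\epsilon$ of $\sum_ka_{g,k}u_s^k$. The projection $P_V$ commutes with $\A_\Lambda$, and $P_Vu_s^kP_V=0$ for $0<|k|\le N$. It follows that
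\[\|P_Vc^*u_gcP_V\|<\epsilon+\|a_{g,0}\|<2\epsilon.\]
Now let $g\in E\setminus E_0$. Both $u_s$ and $\A_\Lambda$ commute with $P_W$, and hence so does $c$. Consequently,
\[P_Vc^*u_gcP_V=P_Vc^*P_Wu_gP_WcP_V=0.\qedhere\]
\end{proof}

With this lemma at hand, we can carry out Ozawa's construction~\cite{Oza} inside $V$.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(2)]
Let $E\subseteq\Gamma\setminus\{e\}$ be finite and let $n\ge1$. Take $c$ and $V$ from Lemma~\ref{lem:unitary} with $\epsilon=1/n$. Choose $2n$ pairwise disjoint non-empty open sets $V_1^\pm,\ldots,V_n^\pm\subseteq V$, and $t_i\in\Gamma$ with $t_i(X\setminus V_i^-)\subseteq V_i^+$. Put
\[S=\frac1{\sqrt{2n}}\sum_{i=1}^n\big(u_{t_i}P_{X\setminus V_i^-}+P_{V_i^-}u_{t_i}^*\big).\]
Then $S+S^*=(2n)^{-1/2}\sum_i(u_{t_i}+u_{t_i}^*)$ belongs to $\A$. The ranges of the $2n$ summands lie under the pairwise orthogonal projections $P_{V_i^\pm}$. Hence, $S=P_VS$ and
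\[1-S^*S=\frac1{2n}\sum_{i=1}^n\big(P_{V_i^-}+P_{t_i(X\setminus V_i^-)}\big),\]
which is positive and has norm at most $1/(2n)$.

Set $T=cSc^*$. This is a contraction with $T+T^*\in\A$ and $\|T^*T-1\|\le1/(2n)$. Moreover,
\[\|T^*u_gT\|=\|S^*P_Vc^*u_gcP_VS\|<\frac2n,\quad\forall g\in E.\]
Let $n\to\infty$ while $E$ exhausts $\Gamma\setminus\{e\}$. Along any free ultrafilter on $\mathbb N$, the resulting sequence defines an element which satisfies the hypotheses of Theorem~\ref{thm:ozawa}. Therefore, $(\A,\tau)$ is selfless.
\end{proof}

\begin{cor}\label{cor:subgroup}
Let $\Gamma$ be a countable group which has a faithful extremely proximal action and is not $C^*$-simple. Then the classes $[\sigma]$ for which $C_r^*(\Gamma,\sigma)$ is not simple form a subgroup of $H^2(\Gamma,\T)$, namely the kernel of the restriction map $H^2(\Gamma,\T)\to H^2(R_U,\T)$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:dichotomy} for the trivial cocycle shows that $R_U$ is non-trivial and amenable. Now apply the theorem to $\sigma$.
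\end{proof}

\section{Cocycles on groups acting on trees}\label{sec:trees}

\subsection{Groups with almost prescribed local action}
We recall the groups considered in~\cite{LB}. Let $\Omega$ be a countable set with at least three elements. Let $F\lneq F'\le\Sym(\Omega)$ be countable groups, with $F$ acting freely and transitively. Let $\mathcal{T}$ be a tree whose edges are colored by $\Omega$, in such a way that each color occurs exactly once at each vertex.

An automorphism $g$ of $\mathcal T$ maps the edges at a vertex $v$ to the edges at $gv$, and so induces a permutation $\ell(g,v)\in\Sym(\Omega)$. These permutations satisfy
\begin{equation}\label{eq:local}
\ell(gh,v)=\ell(g,hv)\ell(h,v).
\end{equation}
A vertex $v$ is \textit{singular} for $g$ if $\ell(g,v)\notin F$. Let $\Gamma=G(F,F')^*$ be the countable group of automorphisms $g$ which preserve each class of the bipartition of $\mathcal{T}$, satisfy $\ell(g,v)\in F'$ for all $v$, and have finitely many singular vertices.

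Since $F$ is simply transitive, an element of $F$ is determined by the image of one color, and this image can be prescribed arbitrarily. Thus, for each vertex $v$ and each $a\in F'$, there is a unique $a_v\in\Gamma$ which fixes $v$, satisfies $\ell(a_v,v)=a$, and has no singular vertex other than possibly $v$. The map $a\mapsto a_v$ is an injective homomorphism. In particular, $\Gamma$ acts transitively on the edges, without inversion. Its action on the space of ends $X=\partial\mathcal{T}$ is faithful and extremely proximal.

A \textit{half-tree} $H$ is one of the two components obtained by deleting an edge. Its root is the endpoint of that edge which lies in $H$. The sets $\partial H$ are clopen and form a basis of the topology of $X$. We write $\Gamma(H)=\Gamma_{\partial H}$. As all degrees are at least three, this is the group of elements of $\Gamma$ which fix every vertex outside $H$. Such an element $g$ satisfies $\ell(g,v)=1$ for all $v\notin H$.

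If $H$ has root $v$ and the deleted edge has color $i$, we put
\[L_H=\{a_v:a\in F',\ a(i)=i\}\le\Gamma(H).\]
This is a copy of a point stabilizer of $F'$. It is non-trivial, so the action on $X$ is micro-supported. The following description of $\Gamma(H)$ is known (cf.~\cite{LB}), and we include the short argument.

\begin{lemma}\label{lem:halftree}
The group $\Gamma(H)$ is generated by the subgroups $L_K$, where $K$ ranges over the half-trees contained in $H$. If the point stabilizers of $F'$ are amenable (respectively, perfect), then so is $\Gamma(H)$.
\end{lemma}
\begin{proof}
We argue by induction on the number of singular vertices of $g\in\Gamma(H)$. If $g$ fixes an edge at a non-singular vertex, then it fixes all the edges at that vertex, because $F$ acts freely. So $g=e$ if there is no singular vertex. Otherwise, let $v\in H$ be a singular vertex closest to the root, and let $K\subseteq H$ be the half-tree with root $v$. The same observation shows that $g$ fixes the edge which defines $K$. Hence, for $a=\ell(g,v)$, we have $a_v\in L_K$. By~\eqref{eq:local}, the element $a_v^{-1}g$ has one singular vertex fewer than $g$.

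This proves the first claim, and with it the claim about perfect groups. The groups $L_K$ for which the root of $K$ is at distance $n$ from the root of $H$ generate their direct sum. This direct sum is normalized by the groups $L_K$ at smaller distances. Hence, $\Gamma(H)$ is built from the point stabilizers by direct sums, extensions and an increasing union, all of which preserve amenability.
\end{proof}

\subsection{Local cocycles}
Let $\omega\in Z^2(F',\T)$ be identically $1$ on $F\times F$. For $g,h\in\Gamma$, we define
\[\sigma_\omega(g,h)=\prod_{v}\omega\big(\ell(g,hv),\ell(h,v)\big),\]
where $v$ runs over the vertices of $\mathcal{T}$. All but finitely many factors are equal to $1$. Applying the cocycle identity for $\omega$ to the triples $\big(\ell(g,hkv),\ell(h,kv),\ell(k,v)\big)$ and multiplying over $v$, we see from~\eqref{eq:local} that $\sigma_\omega\in Z^2(\Gamma,\T)$.

\begin{prop}\label{prop:local}
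Suppose that there are commuting elements $a,b\in F'$ with a common fixed point in $\Omega$ such that $\omega(a,b)\ne\omega(b,a)$. Then $C_r^*(\Gamma,\sigma_\omega)$ is selfless, and in particular simple.
\end{prop}
\begin{proof}
Let $U\subseteq X$ be a non-empty open set which is not dense. By Theorem~\ref{thm:dichotomy}, it is enough to show that $\D_U$ has no character.

First, let $H,K$ be disjoint half-trees, and let $g\in\Gamma(H)$ and $h\in\Gamma(K)$. If $v\in K$, then $hv\in K$ and $\ell(g,hv)=1$. If $v\notin K$, then $\ell(h,v)=1$. Therefore, $\sigma_\omega(g,h)=1$, and by symmetry $\sigma_\omega(h,g)=1$. Thus, $u_g$ and $u_h$ commute.

By Lemma~\ref{lem:orbits}, there are $s\in\Gamma_U$ and a non-empty open set $V\subseteq U$ such that $V$, $sV$ and $s^2V$ are pairwise disjoint. Choose a half-tree $H$ with $\partial H\subseteq V$ whose defining edge has a color fixed by $a$ and $b$. Let $v$ be its root. The half-trees $H$, $sH$ and $s^2H$ have disjoint boundaries, so they are pairwise disjoint. The elements
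\[g=a_v\,(sa_v^{-1}s^{-1})\quad\text{and}\quad h=b_v\,(s^2b_v^{-1}s^{-2})\]
belong to $R_U$. By the previous paragraph, the unitaries associated with the two bracketed factors commute with each other and with $u_{a_v}$ and $u_{b_v}$. Since $\sigma_\omega(a_v,b_v)=\omega(a,b)$ and $\sigma_\omega(b_v,a_v)=\omega(b,a)$, we obtain
\[u_gu_hu_g^*u_h^*=u_{a_v}u_{b_v}u_{a_v}^*u_{b_v}^*=\omega(a,b)\overline{\omega(b,a)}\,1\ne1.\]
Hence, $\D_U$ has no character.
\end{proof}

\begin{example}[A circle of cocycles]\label{ex:circle}
Let $F=\bigoplus_{\Z^2}\Z/2\Z$, and let $F'=F\rtimes\Z^2$ act affinely on $\Omega=F$. The stabilizer of $0$ is $\Z^2$. For $\theta\in\mathbb{R}/\Z$, let $\omega_\theta$ be the pullback to $F'$ of the cocycle
\[\big((m,n),(m',n')\big)\mapsto e^{2\pi i\theta nm'}\]
on the quotient $\Z^2$. By Proposition~\ref{prop:local}, the algebra $C_r^*(\Gamma,\sigma_{\omega_\theta})$ is simple and has stable rank one for every $\theta\ne0$, whether rational or not. For $\theta=0$, Lemma~\ref{lem:halftree} and Theorem~\ref{thm:dichotomy}(1) show that it is not simple and has infinite stable rank.
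\end{example}

\subsection{The alternating case}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $d\ge9$ be odd and let $\Omega=\{1,\ldots,d\}$. Let $F$ be generated by a $d$-cycle, and let $F'=\Alt(d)$. Le Boudec~\cite{LB} proved that $\Gamma=G(F,F')^*$ is finitely generated and simple. It is non-amenable by Lemma~\ref{lem:normal}. The point stabilizers of $F'$ are isomorphic to $\Alt(d-1)$. By Lemma~\ref{lem:halftree}, for every half-tree $H$, the group $R_{\partial H}=\Gamma(H)$ is non-trivial, amenable and perfect. Theorem~\ref{thm:dichotomy}(1) then shows that $C_r^*(\Gamma,\sigma)$ is not simple when $\sigma$ is a coboundary.

By Schur's theorem~\cite{Sch}, $H^2(\Alt(d),\T)\cong\Z/2\Z$. The non-trivial class is that of the double cover of $\Alt(d)$, in which the lifts of $a=(12)(34)$ and $b=(13)(24)$ anticommute. In particular,
\begin{equation}\label{eq:restriction}
H^2(\Alt(d),\T)\to H^2(\Alt(d-1),\T)\quad\text{is injective.}
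\end{equation}
As $F$ has odd order, the double cover splits over $F$. Hence, the non-trivial class has a representative $\omega$, with values in $\{\pm1\}$, which is identically $1$ on $F\times F$. By Proposition~\ref{prop:local}, the algebra $C_r^*(\Gamma,\sigma_\omega)$ is simple. It follows that $H^2(\Gamma,\T)\ne0$.

Finally, let $\sigma$ be any cocycle for which $C_r^*(\Gamma,\sigma)$ is not simple. We must show that the central extension
\[1\to\T\to\{zu_g:z\in\T,\ g\in\Gamma\}\to\Gamma\to1\]
splits. By Theorem~\ref{thm:dichotomy}, it splits over $\Gamma(H)$ for every half-tree $H$. Since these groups are perfect, Lemma~\ref{lem:commute} shows that the splittings over disjoint half-trees commute. Thus, the extension splits over $\Gamma(H_1)\times\cdots\times\Gamma(H_k)$ whenever $H_1,\ldots,H_k$ are pairwise disjoint.

Let $v$ be a vertex with stabilizer $G_v$. The homomorphism $\ell(\cdot,v):G_v\to\Alt(d)$ is onto. Its kernel is $N=\Gamma(H_1)\times\cdots\times\Gamma(H_d)$, where the $H_i$ are the components of $\mathcal{T}\setminus\{v\}$. The splitting over $N$ is unique because $N$ is perfect, and so its image is normal in the preimage of $G_v$. Dividing by this image, we see that the extension over $G_v$ is the pullback of a central extension of $\Alt(d)$ by $\T$.

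Let $H$ be a half-tree with root $v$. The extension splits over $L_H\le\Gamma(H)$, and $\ell(\cdot,v)$ maps $L_H$ isomorphically onto a point stabilizer of $\Alt(d)$. By~\eqref{eq:restriction}, the above extension of $\Alt(d)$ splits. Therefore, our extension splits over $G_v$.

Now let $v,v'$ be adjacent vertices, and let $H,H'$ be the half-trees defined by the edge between them. Since $\Gamma$ acts transitively on the edges and preserves the classes of the bipartition, Bass--Serre theory gives
\[\Gamma=G_v*_{\Gamma(H)\times\Gamma(H')}G_{v'}.\]
The splittings over $G_v$ and $G_{v'}$ agree on the perfect group $\Gamma(H)\times\Gamma(H')$, so they combine to a splitting over $\Gamma$. Hence, $\sigma$ is a coboundary.
\end{proof}

\begin{thebibliography}{LBMB18}

\bibitem[Ab\'e05]{Abe} M.~Ab\'ert, \emph{Group laws and free subgroups in topological groups}, Bull. London Math. Soc. \textbf{37} (2005).

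\bibitem[Ari26]{Ari} R.~Arimoto, \emph{$\mathrm{C}^*$-selflessness of groups of homeomorphisms}, arXiv:2609.29399.

\bibitem[BO18]{BO} E.~B\'edos and T.~Omland, \emph{On reduced twisted group $C^*$-algebras that are simple and/or have a unique trace}, J. Noncommut. Geom. \textbf{12} (2018); arXiv:1606.02637.

\bibitem[BIO20]{BIO} R.~S. Bryder, N.~A. Ivanov and T.~Omland, \emph{$C^*$-simplicity of HNN extensions and groups acting on trees}, Ann. Inst. Fourier \textbf{70} (2020).

\bibitem[BK18]{BK} R.~S. Bryder and M.~Kennedy, \emph{Reduced twisted crossed products over $C^*$-simple groups}, Int. Math. Res. Not. (2018); arXiv:1602.01533.

\bibitem[Gla74]{Gla} S.~Glasner, \emph{Topological dynamics and group theory}, Trans. Amer. Math. Soc. \textbf{187} (1974).

\bibitem[HO17]{HO} U.~Haagerup and K.~K. Olesen, \emph{Non-inner amenability of the Thompson groups $T$ and $V$}, J. Funct. Anal. \textbf{272} (2017).

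\bibitem[IO17]{IO} N.~A. Ivanov and T.~Omland, \emph{$C^*$-simplicity of free products with amalgamation and radical classes of groups}, J. Funct. Anal. \textbf{272} (2017).

\bibitem[LB17]{LB} A.~Le~Boudec, \emph{$C^*$-simplicity and the amenable radical}, Invent. Math. \textbf{209} (2017), 159--174.

\bibitem[LBMB18]{LBMB} A.~Le~Boudec and N.~Matte~Bon, \emph{Subgroup dynamics and $C^*$-simplicity of groups of homeomorphisms}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018).

\bibitem[Oza25]{Oza} N.~Ozawa, \emph{Proximality and selflessness for group $C^*$-algebras}, arXiv:2508.07938.

\bibitem[Pow75]{Pow} R.~T. Powers, \emph{Simplicity of the $C^*$-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975).

\bibitem[RTV25]{RTV} S.~Raum, H.~Thiel and E.~Vilalta, \emph{Strict comparison for twisted group $C^*$-algebras}, arXiv:2505.18569.

\bibitem[Rie83]{Rie} M.~A. Rieffel, \emph{Dimension and stable rank in the $K$-theory of $C^*$-algebras}, Proc. London Math. Soc. \textbf{46} (1983).

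\bibitem[Rob25]{Rob} L.~Robert, \emph{Selfless $C^*$-algebras}, Adv. Math. (2025).

\bibitem[Sch11]{Sch} I.~Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. \textbf{139} (1911).

\bibitem[Vig26]{Vig} I.~Vigdorovich, \emph{Selfless reduced $C^*$-algebras of linear groups}, arXiv:2602.10616.

\end{thebibliography}
\end{document}
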